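\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\p{\partial} \def\ol{\overline} \def\wt{\widetilde}
\def\R{\mathbb{R}} \def\O{\Omega} \def\lam{\lambda} \def\v{\varepsilon}
\def\one{\mathbf{1}} \def\dist{\operatorname{dist}} \def\dv{\operatorname{div}}
\def\be{\begin{equation}} \def\ee{\end{equation}}

\title{Blow-up on the interface for the heat equation with a local nonlinear Neumann boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper locates the blow-up for the heat equation in a bounded domain of $\R^n$ with flux $\p u/\p n=u^q$ on a piece $\Gamma_1$ of the boundary and zero flux elsewhere. We prove that no nonnegative solution blows up on the edge of $\Gamma_1$, unless $q=k/(k-2)$ for an integer $3\le k\le n$. The exponent may be supercritical, the domain need not be convex, and nothing is assumed about the blow-up rate, symmetry or monotonicity of the solution. The exception is real: for $7\le k\le n-1$ we construct a solution whose blow-up set is an $(n-k)$-sphere contained in the edge. The main new tool is a Pohozaev inequality for the running minimum of a solution, which lets moving planes pass through an unknown singular set.
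\end{abstract}

\section{Introduction and Notations}

Let $\O\subset\R^n$ ($n\ge2$) be a bounded domain with $C^2$ boundary. Let $\Gamma_1$ be a nonempty open subset of $\p\O$, let $\wt\Gamma$ be its relative boundary, called the interface, and put $\Gamma_2=\p\O\setminus\ol\Gamma_1$. We consider
\be\label{prob}
\left\{\begin{array}{lll}
u_t=\Delta u &\text{in}& \O\times(0,T),\\
\frac{\p u}{\p n}=u^q &\text{on}& \Gamma_1\times(0,T),\\
\frac{\p u}{\p n}=0 &\text{on}& \Gamma_2\times(0,T),\\
u(\cdot,0)=u_0 &\text{in}& \O,
\end{array}\right.
\ee
where $q>1$ and $u_0\in C^1(\ol\O)$ is nonnegative and not identically zero.

Yang and Zhou \cite{YZ16} proposed (\ref{prob}) as a model for a space shuttle whose insulation is broken along $\Gamma_1$. They proved that every solution blows up, and they estimated when. Here we ask where. The interface is the only place at which (\ref{prob}) differs locally from the linear Neumann problem and from the much studied case $\Gamma_1=\p\O$. So the basic question is whether a singularity can form there, on the rim of the damage.

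We make the following assumption on the interface.
\begin{itemize}
\item[(H)] Each point of $\ol\Gamma_1$ has a neighborhood which a $C^2$ diffeomorphism maps onto a ball, in such a way that $\O$ becomes a half ball and $\Gamma_1$ becomes a convex subset of its flat side.
\end{itemize}
This holds whenever $\Gamma_1$ has a $C^2$ boundary, whatever its shape. It also allows convex corners, such as those of a square patch.

\begin{definition}
Let $\mathcal K$ be the Neumann heat kernel of $\O$. The solution of (\ref{prob}) is the unique maximal continuous solution on $\ol\O\times[0,T^*)$ of
\be\label{duhamel}
u(x,t)=\int_\O \mathcal K(x,y,t)u_0(y)\,dy+\int_0^t\!\int_{\Gamma_1}\mathcal K(x,y,t-\tau)u^q(y,\tau)\,dS_y\,d\tau .
\ee
\end{definition}

When $\wt\Gamma\in C^1$, this is the solution of \cite{YZ16}; see \cite[Section 2]{YZ19}. By \cite{YZ16} and comparison with a smaller smooth patch, $T^*<\infty$ and $u$ is unbounded.

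\begin{definition}
The blow-up set $B(u)$ consists of the points $x\in\ol\O$ such that $u$ is unbounded near $(x,T^*)$. The blow-up is of type I if $(T^*-t)^{1/(2(q-1))}u$ is bounded.
\end{definition}

Throughout the paper,
\[
\beta=\frac1{2(q-1)},\qquad d=n-2-4\beta,\qquad F(s)=\frac{s^{q+1}}{q+1},\qquad \Phi(x,t)=\frac{e^{-|x|^2/4t}}{(4\pi t)^{n/2}} .
\]
We call $q$ \emph{exceptional} if $q=k/(k-2)$ for an integer $3\le k\le n$. Equivalently, $d$ is a nonnegative integer. The boundary of $\R^n_+=\{x_n>0\}$ is identified with $\R^{n-1}$, and for $\Sigma\subset\R^{n-1}$ the relative boundary is $\p\Sigma$. We write $x=(x_1,x')$, $D_i=\p/\p x_i$, $\nabla'=\nabla_{x'}$ and $Q_r(x,t)=B_r(x)\times(t-r^2,t)$. Volume and surface elements are often omitted. The main results are the following.

\begin{theorem}\label{main}
Assume (H). If $q$ is not exceptional, then for every $u_0$ the blow-up set is a compact subset of the open set $\Gamma_1$. In particular, $u$ remains bounded in a neighborhood of $\wt\Gamma$ up to the time $T^*$. For exceptional $q$, the same is true of every type I solution.
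\end{theorem}

\begin{theorem}\label{example}
Let $q=k/(k-2)$ with $7\le k\le n-1$. There are a smooth bounded domain $\O\subset\R^n$, a piece $\Gamma_1$ with smooth boundary, and a smooth $u_0>0$ such that $B(u)$ is an $(n-k)$-dimensional sphere contained in $\wt\Gamma$.
\end{theorem}

Theorem \ref{main} covers all $q>1$ when $n=2$ and all $q\ne3$ when $n=3$. In every dimension it covers all $q>3$, which includes the exponents $q>4$ derived in \cite{YZ16} from the physical model. For each $n$, the two theorems decide whether blow-up on the interface is possible for all but at most five exponents. The cases $k\in\{3,4,5,6,n\}$ are left open for solutions that are not of type I.

When $\Gamma_1=\p\O$, the confinement of the blow-up to the boundary goes back to \cite{LMW,HY}, and nondegeneracy and single-point blow-up were studied in \cite{Hu}; see also the survey \cite{CF}. Quittner \cite{Q} proved the type I rate for $(n-2)q<n$. The papers \cite{YZ16,YZ18,YZ19} on (\ref{prob}) concern $T^*$, and we know of no earlier result on blow-up at the interface.

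The closest questions in the literature concern $u_t=\Delta u+V(x)u^p$. One is whether a zero of $V$ can be a blow-up point; see \cite{GS} and its references. The other is whether, for $V\equiv1$, blow-up can occur on a Dirichlet boundary. This was excluded for convex domains in \cite{FM}; see also \cite{GK}. For general domains it has recently been excluded for subcritical exponents \cite{HTZ} and for type I solutions \cite{FI,To}. On the other hand, del Pino, Musso and Wei \cite{dPMW} constructed blow-up along a boundary circle for $p=(n+1)/(n-3)$, $n\ge7$. Theorem \ref{main} needs none of the three restrictions just mentioned.

Two difficulties arise in its proof. Without a type I bound, the self-similar limits of $u$ may be singular, so the maximum principle behind the moving plane method \cite{GNN} is not available. Moreover, $u$ does not vanish on the interface and lives on both sides of it, so the weighted identity used for the Dirichlet problem in \cite{To} has no sign. Our remedy is to compare the limit with its minimum over segments symmetric about a plane. This running minimum is a monotone supersolution, and it has the same Pohozaev flux through the plane as the limit itself. Subtracting the two Pohozaev relations gives Lemma \ref{key}, which replaces the maximum principle. The idea is related in spirit to continuous Steiner symmetrization \cite{Br}.

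The reduction to self-similar limits adapts known methods: the weighted energy of Giga and Kohn \cite{GK}, its use in nonconvex domains \cite{BS,MT}, the treatment of defect measures by Wang and Wei \cite{WW}, and Federer's dimension reduction. The geometry in Theorem \ref{example} is suggested by \cite{dPMW}, but we use shooting instead of gluing. The lower bound for the scale in Lemma \ref{scale} follows an idea of Collot, Merle and Rapha\"el \cite{CMR}.

The paper is arranged as follows. Section \ref{sec2} proves Theorem \ref{main} and Section \ref{sec3} proves Theorem \ref{example}. Appendix \ref{appA} contains the monotonicity formula and a regularity criterion. Appendix \ref{appB} carries out the reduction to self-similar limits.

\section{Absence of Blow-up on the Interface}\label{sec2}

\subsection{Reduction to a self-similar solution}

The following statement is proved in Appendix \ref{appB}. The rest of this section shows that the object it describes cannot exist, for any $q>1$.

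\begin{theorem}\label{reduction}
Under the hypotheses of Theorem \ref{main}, suppose $B(u)\cap\wt\Gamma\neq\emptyset$. Then, after possibly replacing $n$ by a smaller integer $\ge2$, there are a nonempty open convex cone $\Sigma\subsetneq\R^{n-1}$, a function $U:\ol{\R^n_+}\times(-\infty,0]\to(0,\infty]$ and $\sigma\in\{0,1\}$ with the properties below. Here $f=\one_\Sigma U^q$, $w=U(\cdot,-1)$, and a point is called regular if $U$ is bounded near it.
\begin{itemize}
\item[(a)] $U(rx,r^2t)=r^{-2\beta}U(x,t)$ and $\int_{t-r^2}^{t-r^2/2}\int_{B_r(x)\cap\Sigma}f\le Cr^{n-2\beta}$ for all $x$, $t\le0$, $r>0$. Moreover,
\be\label{pot}
U(x,t)=2\int_{-\infty}^t\int_\Sigma\Phi(x-z,t-\tau)f(z,\tau)\,dS_z\,d\tau .
\ee
\item[(b)] The point $(y,-1)$ is regular for almost every $y\in\Sigma$. With $\rho=e^{-|y|^2/4}$,
\be\label{nehari}
\int_{\R^n_+}(|\nabla w|^2+\beta w^2)\rho=\int_\Sigma w^{q+1}\rho<\infty .
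\ee
\item[(c)] If $\sigma=1$, all points of $\p\Sigma\times(-\infty,0]$ except $(0,0)$ are regular. If $\sigma=0$, then $U$ is independent of $t$, $n\ge3$, and all points of $\p\Sigma\setminus\{0\}$ are regular.
\item[(d)] Take any orthonormal coordinates on $\R^{n-1}$ with $e_1\in\Sigma$, so that $\p\Sigma$ is a graph over $y''=(y_2,\dots,y_{n-1})$. For $0\le\phi\in C^1_c(\ol{\R^n_+})$,
\be\label{pohw}
P(w,\phi)+\frac\sigma2\int_{\R^n_+} y_1(D_1w)^2\phi+\int_{\p\Sigma}F(w)\phi\,dy''\le0,
\ee
where
\[
P(v,\phi)=\int_{\R^n_+}\Big[D_1v\,\nabla v\cdot\nabla\phi-\frac{|\nabla v|^2}2D_1\phi+\sigma\Big(\frac{y'}2\cdot\nabla'v+\beta v\Big)\phi\,D_1v\Big]+\int_\Sigma F(v)D_1\phi .
\]
\end{itemize}
\end{theorem}

By (a), $U$ is lower semicontinuous, smooth away from $\ol\Sigma$, and H\"older continuous near regular points. It increases to its boundary values as $x_n\downarrow0$. In both cases of (c),
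\be\label{weq}
\Delta w=\sigma\Big(\frac y2\cdot\nabla w+\beta w\Big)\quad\text{in }\R^n_+ .
\ee
Finally, $-D_nU$ is the convolution of the lower semicontinuous function $f$ with the approximate identity $x_n\Phi/t$. Hence
\be\label{flux}
-D_nw\ge0,\qquad \liminf_{y\to z}\big(-D_nw(y)\big)\ge w^q(z)\quad\text{for }z\in\Sigma .
\ee

\subsection{Starting the planes}

The cone $\Sigma$ meets its dual cone $\Sigma^*$. Otherwise some $v\ne0$ would satisfy $v\cdot z\ge0$ on $\Sigma$ and $v\cdot z\le0$ on $\Sigma^*$, which is absurd because then $v\in\Sigma^*$. We therefore choose coordinates with
\be\label{coord}
e_1\in\Sigma\subset\{x_1>0\}.
\ee
If $h>0$ and $2x_1+h\le0$, then $x+he_1$ is closer than $x$ to every point of $\Sigma$. So (\ref{pot}) gives
\be\label{reflect}
U(x+he_1,t)>U(x,t)\quad\text{if }h>0,\ 2x_1+h\le0,\ U(x,t)<\infty .
\ee
Below, $e$ denotes a unit vector of $\R^{n-1}$.

\begin{lemma}\label{local}
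Let $(x,t)$ be a regular point with $x_1\le0$. In some neighborhood of $(x,t)$, $U$ is strictly increasing in all directions $e$ sufficiently close to $e_1$.
\end{lemma}
\begin{proof}
If $x\notin\ol\Sigma$, then $\nabla U$ is continuous near $(x,t)$, and $D_1U(x,t)>0$ by (\ref{pot}) and (\ref{coord}). Let $x\in\p\Sigma$. Take $(\bar x,\bar t)$ near $(x,t)$ with $\bar x_n>0$, differentiate (\ref{pot}), and replace $U^q(z,\tau)$ by $U^q(\bar x,\bar t)$ near $(x,t)$. The error is bounded, by H\"older continuity. The divergence theorem on $\Sigma$ then gives
\[
e\cdot\nabla U(\bar x,\bar t)=2U^q(\bar x,\bar t)\int_0^1\!\int_{\p\Sigma}(-e\cdot\nu)\,\Phi(\bar x-z,\tau)\,dz\,d\tau+O(1),
\]
where $\nu$ is the outer normal of $\Sigma$. Since $e_1\in\Sigma$, we have $-e\cdot\nu\ge c>0$ for $e$ near $e_1$. So the integral is at least $c\int_{|\bar x-x|^2}^1d\tau/\tau$, which tends to infinity as $\bar x\to x$. Thus $e\cdot\nabla U\ge1$ near $(x,t)$, and the conclusion extends to $\bar x_n=0$ by continuity.
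\end{proof}

\begin{lemma}\label{start}
There is $\delta>0$ such that $w(y+he)>w(y)$ whenever $|e-e_1|\le\delta$, $h>0$ and $2y\cdot e+h\le\delta(|y|+\sigma)$.
\end{lemma}
\begin{proof}
Suppose not. After scaling, there are $e^j\to e_1$, $h_j>0$ and $(x^j,t_j)$ with
\[
|x^j|+\sqrt{-t_j}=1,\qquad 2x^j\cdot e^j+h_j\le1/j,\qquad U(x^j+h_je^j,t_j)\le U(x^j,t_j),
\]
where $t_j=0$ if $\sigma=0$. A subsequence converges to some $(x,t,h)$ with $2x_1+h\le0$. By (\ref{coord}) and (c), $(x,t)$ is regular. If $h>0$, lower semicontinuity contradicts (\ref{reflect}). If $h=0$, we contradict Lemma \ref{local}.
\end{proof}

\subsection{The running minimum}

In this subsection we only assume $e_1\in\Sigma$, so that $\Sigma+he_1\subset\Sigma$ for $h>0$. For $\lam>0$, define on $H=\{y_1<\lam,\ y_n>0\}$
\[
m(y)=\min\{w(b,y'):y_1\le b\le2\lam-y_1\},\qquad O_\lam=\{y\in H:m(y)<w(y)\}.
\]
The function $m$ is nondecreasing in $y_1$ and nonincreasing in $y_n$. We extend it to $y_n=0$ by its monotone limit, and put $m^*(y)=\lim_{h\downarrow0}m(y+he_1)$ on $\p\Sigma$. By (c), $m^*\le w$ almost everywhere on $\p\Sigma\cap\{y_1<\lam\}$.

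\begin{lemma}\label{key}
Let $\rho'=e^{-\sigma|y'|^2/4}$. For almost every $\lam>0$ such that $O_\lam$ is bounded,
\be\label{keyineq}
\frac\sigma2\int_{O_\lam}y_1(D_1w)^2\rho'+\int_{\p\Sigma\cap\{y_1<\lam\}}\big(F(w)-F(m^*)\big)\rho'\,dy''\le0 .
\ee
\end{lemma}
\begin{proof}
\emph{Step 1: $m$ is a supersolution in $H$.} Since $m(y)=\min_{|\theta|\le1}w(\lam+\theta(\lam-y_1),y')$, it is locally semiconcave. So it is twice differentiable almost everywhere, and the singular part of $\Delta m$ is nonpositive. Fix a point $y$ of twice differentiability.

If $m(y)=w(y)$, then $w$ touches $m$ from above at $y$, and we put $b=y_1$. Otherwise let $b>y_1$ be a minimizer. Then the reflection of $w$ in the plane midway between $y$ and $(b,y')$ touches $m$ from above at $y$. In either case,
\be\label{touch}
|D_1m(y)|=|D_1w(b,y')|,\qquad \nabla'm(y)=\nabla'w(b,y'),\qquad \Delta m(y)\le\Delta w(b,y').
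\ee
In the second case $b\,D_1w(b,y')\le0$. Indeed, either $b$ is an interior minimizer, or $b=2\lam-y_1>0$ and $D_1w(b,y')\le0$. By (\ref{weq}), in the sense of distributions,
\be\label{super}
\Delta m\le g:=\sigma\Big(\frac{y'}2\cdot\nabla'm+\beta m+\frac{y_1}2\one_{\{m=w\}}D_1w\Big)\quad\text{in }H .
\ee

\emph{Step 2: energy and boundary flux.} Let $\theta_\v(y_n)$ rise linearly from $0$ at $y_n=\v$ to $1$ at $y_n=2\v$, and be constant elsewhere. For Lipschitz $\xi$, the function $(w-m)\xi^2\theta_\v\ge0$ has bounded support and vanishes on $\p H$. Test (\ref{super}) with it. The term containing $\theta_\v'$ can be dropped because $D_nm\le0$. Young's inequality and $\v\to0$ give
\be\label{cacc}
\int_{O_\lam}|\nabla m|^2\xi^2\le C\int_{O_\lam}\Big[(|\nabla w|^2+w^2)\xi^2+(w-m)^2|\nabla\xi|^2\Big].
\ee
In particular $m\in H^1$ on bounded subsets of $H$.

If $(y_1,y'')\in\Sigma$, then $(b,y'')\in\Sigma$ for all $b\ge y_1$. So (\ref{touch}) and (\ref{flux}) show that $\liminf_{y_n\to0}(-D_nm)\ge\one_\Sigma m^q$. Testing (\ref{super}) with $\varphi\theta_\v$ and using Fatou's lemma, we get
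\be\label{weakm}
\int_H(\nabla m\cdot\nabla\varphi+g\varphi)\ge\int_\Sigma m^q\varphi
\ee
for smooth $\varphi\ge0$ with compact support in $\{y_1<\lam,\ y_n\ge0\}$. By density and Fatou's lemma, $\varphi\in H^1$ is also allowed.

\emph{Step 3: a Pohozaev inequality for $m$.} Let $0\le\phi\in C^1_c(\{y_1<\lam,\ y_n\ge0\})$ and write $v^\pm=v(\cdot\pm he_1)$. Since $m$ is monotone, we may take $\varphi=\phi(m^+-m^-)/2h$ in (\ref{weakm}). As $h\to0$,
\[
\int\phi\,\nabla m\cdot\frac{\nabla m^+-\nabla m^-}{2h}=\int\frac{\phi-\phi^+}{2h}\,\nabla m\cdot\nabla m^+\to-\frac12\int|\nabla m|^2D_1\phi .
\]
For the right side of (\ref{weakm}), split $m^+-m^-$ at $m$ and translate the second part by $he_1$. The convexity of $s^q$ then gives
\begin{align*}
\int_\Sigma m^q\varphi&\ge\int_\Sigma\min(\phi,\phi^+)\,\frac{m^q+(m^+)^q}2\,\frac{m^+-m}h\\
&\ge\int_\Sigma\min(\phi,\phi^+)\,\frac{F(m^+)-F(m)}h\to-\int_\Sigma F(m)D_1\phi-\int_{\p\Sigma}F(m^*)\phi\,dy''.
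\end{align*}
Therefore
\be\label{pohm}
P(m,\phi)+\frac\sigma2\int_{\{m=w\}}y_1(D_1w)^2\phi+\int_{\p\Sigma}F(m^*)\phi\,dy''\ge0 .
\ee

\emph{Step 4: comparison.} Let $0\le\eta(y_1)\le1$ equal $1$ for $y_1\le\lam-\v$ and vanish near $\lam$, with $|\eta'|\le2/\v$. Subtract (\ref{pohm}) from (\ref{pohw}), taking $\phi=\eta\rho'$ near $\ol{O}_\lam$. All terms cancel away from $\ol O_\lam$, and the derivative of $\rho'$ cancels the drift in $y'$. Put
\[
\mathcal T(v)=(D_1v)^2-|\nabla'v|^2-\sigma\beta v^2,\qquad S_\v=\{\lam-\v<y_1<\lam\}.
\]
We find that the left side of (\ref{keyineq}), with the extra factor $\eta$, is at most
\be\label{slab}
\frac C\v\int_{O_\lam\cap S_\v}|\mathcal T(m)-\mathcal T(w)|+\frac C\v\int_{\Sigma\cap S_\v}\big(F(w)-F(m)\big).
\ee
It remains to show that (\ref{slab}) tends to zero with $\v$. Regard $|\nabla w|^2+w^2$ and $\one_\Sigma F(w)$ as functions of $y_1$ with values in $L^1_{loc}$. Choose $\lam$ to be a Lebesgue point of both, such that almost every point of $\Sigma\cap\{y_1=\lam\}$ is regular. This excludes only a null set of $\lam$.

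The second integrand is bounded by $F(w)$, and tends to zero uniformly on compact sets of regular points. So the second term tends to zero.

For the first term, fix $\tau>0$. By (\ref{touch}), $\mathcal T(m)(y)=\mathcal T(w)(b,y')$ with $|b-y_1|\le2\v$. So the integrand tends to zero uniformly on $\{y_n\ge\tau\}$. On $\{y_n<\tau\}$, apply (\ref{cacc}) with $\xi=1$ on $S_\v\cap\{y_n<\tau\}$, $\xi$ supported in $\{y_1>\lam-2\v,\ y_n<2\tau\}$, and $|\nabla\xi|\le C/\v$. Since
\[
0\le w-m\le\int_{y_1}^{2\lam-y_1}|D_1w(b,y')|\,db,
\]
this part is at most
\[
\frac C\v\int_{\{|y_1-\lam|<2\v,\ y_n<2\tau,\ |y'|\le C\}}(|\nabla w|^2+w^2).
\]
This tends to zero when first $\v\to0$ and then $\tau\to0$.
\end{proof}

\subsection{Moving the planes}

We can now prove Theorem \ref{main}.

\begin{proof}
The set $B(u)$ is closed, and it lies in $\ol\Gamma_1$ by Lemma \ref{epsreg}(a). Suppose it meets $\wt\Gamma$, and take $\Sigma,U,\sigma$ from Theorem \ref{reduction}.

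\emph{Case $\sigma=0$.} Here $w$ is positive and homogeneous of degree $-2\beta$. By (b), there is a regular unit vector $e\in\Sigma$ with $|e-e_1|\le\delta$. Apply Lemma \ref{key} with $e$ as the first axis; all the sets $O_\lam$ are bounded by Lemma \ref{start}. We obtain $m^*=w$ almost everywhere on $\p\Sigma$ near the origin. But $m(y)\le w(\lam,y')$ is bounded near the origin, whereas $w\ge c|y|^{-2\beta}$. Since $\p\Sigma$ has dimension $n-2\ge1$, this is a contradiction.

\emph{Case $\sigma=1$.} Use the coordinates (\ref{coord}). Let $\lam_*$ be the supremum of those $\lam$ for which
\be\label{mp}
w(y+he_1)\ge w(y)\quad\text{whenever }h>0,\ 2y_1+h\le2\lam .
\ee
This property says that $O_\lam=\emptyset$. By Lemma \ref{start}, $\lam_*\ge\delta/2$ and every $O_\lam$ is bounded. Suppose $\lam_*<\infty$. Then (\ref{mp}) holds at $\lam_*$, by continuity for $y_n>0$ and then by letting $y_n\downarrow0$.

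We claim that it is strict when $y_1\le0$. Put $\mu=y_1+h/2\le\lam_*$, and let $z^\mu$ be the reflection of $z$ in $\{z_1=\mu\}$. For $\tau\le-1$ we have $\mu/\sqrt{-\tau}\le\lam_*$. So self-similarity gives $f(z^\mu,\tau)\ge f(z,\tau)$ for $z_1<\mu$, strictly if $z_1<0$ and $z^\mu\in\Sigma$. Since $w(y)<\infty$, (\ref{pot}) yields
\[
w(y^\mu)-w(y)=2\int_{-\infty}^{-1}\int_{\{z_1<\mu\}}\big[\Phi(y-z,-1-\tau)-\Phi(y^\mu-z,-1-\tau)\big]\big[f(z^\mu,\tau)-f(z,\tau)\big]>0 .
\]

It follows that $O_\lam\subset\{y_1>0\}$ for $\lam$ slightly larger than $\lam_*$. Indeed, a sequence of pairs $(y,h)$ with $y_1\le0$ violating (\ref{mp}) as $\lam\downarrow\lam_*$ is bounded, by Lemma \ref{start}. Its limit contradicts the claim if $h>0$, and Lemma \ref{local} if $h=0$.

For almost every such $\lam$, Lemma \ref{key} shows that $D_1w=0$ on the open set $O_\lam$. But $D_1w$ is real analytic in $\R^n_+$ and positive for $y_1<0$. Hence $O_\lam=\emptyset$, contrary to the definition of $\lam_*$.

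Thus $\lam_*=\infty$, and $w$ is nondecreasing in $y_1$. We finish with a stability inequality, as is done for bounded Dirichlet profiles in \cite{FI}. The function $v=D_1w$ solves $\dv(\rho\nabla v)=q\beta\rho v$, because $\beta+\frac12=q\beta$. It is positive in $\R^n_+$. For $\varphi\in C^\infty_c(\ol{\R^n_+})$, the inequality $|\nabla\varphi|^2\ge\nabla v\cdot\nabla(\varphi^2/v)$ gives
\[
\int_{\{y_n>\v\}}(|\nabla\varphi|^2+q\beta\varphi^2)\rho\ge\int_{\{y_n=\v\}}\frac{-D_nv}{v}\,\varphi^2\rho .
\]
Here $-D_nv\ge0$, because $f$ is nondecreasing in $x_1$. Near a regular point of $\Sigma$, $w$ is smooth up to the boundary, $-D_nv=qw^{q-1}v$ on the boundary, and $v>0$ there by Hopf's lemma. By Fatou's lemma,
\[
q\int_\Sigma w^{q-1}\varphi^2\rho\le\int_{\R^n_+}(|\nabla\varphi|^2+q\beta\varphi^2)\rho .
\]
Let $\varphi\to w$ in $H^1(\rho\,dy)$ and use (\ref{nehari}). We get $(q-1)\int|\nabla w|^2\rho\le0$, which contradicts $v>0$.
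\end{proof}

\section{Occurrence of Blow-up on the Interface}\label{sec3}

In this section $7\le k\le n-1$ and $q=k/(k-2)$. Constants do not depend on $u_0$.

\subsection{The domain and the bubbles}

Take a smooth domain $\mathcal D$ with $\R^k_+\cap B_{1/2}\subset\mathcal D\subset\R^k_+\cap B_{3/4}$, and let $\Gamma=\R^{k-1}\cap B_{1/8}(e_1/8)$. Define
\[
\O=\{((1+x_1)\omega,x_2,\dots,x_k):x\in\mathcal D,\ \omega\in S^{n-k}\}\subset\R^n,
\]
and let $\Gamma_1$ be the piece generated in the same way by $\Gamma$. Solutions independent of $\omega$ satisfy $bu_t=\dv(b\nabla u)$ in $\mathcal D$, where $b=(1+x_1)^{n-k}$. Let $\|\cdot\|$ be the norm of $L^2(\mathcal D,b\,dx)$, and set
\[
Y=\int_\Gamma bu^{q+1},\qquad \mathcal E=\frac12\|\nabla u\|^2-\frac Y{q+1}.
\]

The bubble $W=(k-2)^{(k-2)/2}|x+e_k|^{2-k}$ is harmonic in $\R^k_+$ and satisfies $-D_kW=W^q$ on $\R^{k-1}$. For $\lam>0$ and $\xi\in\R^{k-1}$, put $W_{\lam,\xi}=\lam^{-(k-2)/2}W((\cdot-\xi)/\lam)$. Let
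\[
Y_0=\int_{\R^k_+}|\nabla W|^2=\int_{\R^{k-1}}W^{q+1},\qquad \Psi(s)=\frac{Y_0}2\Big(\frac s{Y_0}\Big)^{\frac2{q+1}}-\frac s{q+1}.
\]
The function $\Psi$ is concave, with strict maximum $E_0=\Psi(Y_0)$. The basic identities are
\be\label{ident}
\mathcal E'=-\|u_t\|^2,\qquad \int_{\mathcal D}buu_t=2\Big(\frac{E_0}{Y_0}Y-\mathcal E\Big).
\ee
We use two known facts.
\begin{itemize}
\item[(T)] The quotient $\|\nabla v\|_{L^2(\R^k_+)}/\|v\|_{L^{q+1}(\R^{k-1})}$ is minimized exactly by the multiples of the $W_{\lam,\xi}$ \cite{Es,Be}. Normalized minimizing sequences are precompact in $\dot H^1$ up to translations and dilations \cite{Li}.
\item[(N)] The bounded harmonic functions with $-D_kZ=qW^{q-1}Z$ on $\R^{k-1}$ are spanned by $Z_i=-D_iW$ $(1\le i<k)$ and $Z_0=-\Lambda W$, where $\Lambda=\frac{k-2}2+x\cdot\nabla$ \cite{DDS}.
\end{itemize}
Explicitly, $Z_0=\frac{k-2}2W(|x|^2-1)/|x+e_k|^2$. Note that $|Z_i|\le CW$ for all $i$.

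Let $0\le\zeta\le1$ be a radial cut-off, equal to $1$ on $B_{1/3}$ and supported in $B_{1/2}$. Then $v=\zeta\sqrt b\,u$ satisfies
\[
v_t=\Delta v+h\ \text{ in }\R^k_+,\qquad -D_kv=av^q\ \text{ on }\R^{k-1},\qquad a=\one_\Gamma\, b^{(1-q)/2}\le1,
\]
with $h=-2\sqrt b\,\nabla\zeta\cdot\nabla u-u\Delta(\zeta\sqrt b)$. Also $Y=\int av^{q+1}$. Integration by parts and (T) give
\be\label{well}
\int|\nabla v|^2\le\|\nabla u\|^2+C\|u\|^2,\qquad \mathcal E\ge\Psi(Y)-C\|u\|^2 .
\ee

Call a time \emph{$\delta$-close} if $\mathcal E\le E_0+\delta$, $|Y-Y_0|\le\delta$ and $\|u\|\le\delta$. We write $o(1)$ for quantities that tend to zero with $\delta$. At such a time, (\ref{well}) and (T) show that $v$ is within $o(1)$ of some $W_{\lam,\xi}$ in $\dot H^1$, and that $\int(1-a)v^{q+1}=o(1)$. Consequently
\[
\lam\le C\|u\|,\qquad \xi\in\Gamma,\qquad |\xi|=o(1),\qquad R^{-1}=o(1),\quad\text{where }R=\dist(\xi,\p\Gamma)/\lam .
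\]
Fix a nonzero radial $0\le\chi\in C_c^\infty(\R^k)$. By the implicit function theorem, we can adjust $(\lam,\xi)$ uniquely so that
\be\label{decomp}
V(y):=\frac{\lam^{(k-2)/2}}{\sqrt{b(\xi)}}\,v(\xi+\lam y)=W+\epsilon,\qquad \int_{\R^k_+}\epsilon\chi Z_i=0\quad(0\le i<k),\qquad \|\nabla\epsilon\|_2=o(1).
\ee

\subsection{Estimates near a bubble}

Fix a $\delta$-close time and let $g=1+\|u_t\|$. Let $f_1$ and $f_2$ be $b(\xi)^{-1/2}\lam^{(k+2)/2}$ times $v_t(\xi+\lam y)$ and $h(\xi+\lam y)$, respectively. Then $\Delta\epsilon=f_1-f_2$, and
\[
\|f_1\|_2\le C\lam\|u_t\|,\qquad \|f_2\|_2\le C\lam,\qquad \int|f_2|W\le C\lam^2 .
\]
The last bound uses $|h|\le Cv$ in $B_{1/3}$, $W\in L^{2k/(k+2)}$, and $\|W\|_{L^2(|y|>c/\lam)}\le C\lam$. With $\tilde a(y)=a(\xi+\lam y)/a(\xi)$, the boundary condition is $-D_k\epsilon-qW^{q-1}\epsilon=r_1+r_2+r_3$, where
\[
r_1=(\tilde a-1)W^q,\qquad r_2=q(\tilde a-1)W^{q-1}\epsilon,\qquad r_3=\tilde a\,(V^q-W^q-qW^{q-1}\epsilon).
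\]
Here $|\tilde a-1|\le C\lam|y|+\one_{\{|y|\ge R\}}$. Since $V\ge0$ and $1<q<2$,
\be\label{r3}
0\le r_3\le CW^{q-s}|\epsilon|^s\qquad(q\le s\le2).
\ee

Put $\|\epsilon\|_*=\|\epsilon\|_{L^{2k/(k-4)}(\R^k_+)}+\|\epsilon\|_{L^{2(k-1)/(k-4)}(\R^{k-1})}$, which is finite. The Hardy--Littlewood--Sobolev inequality and its trace forms bound it by $C\|\Delta\epsilon\|_2+C\|D_k\epsilon\|_{L^{q+1}(\R^{k-1})}$. Since $W^{q-1}\in L^{k-1}(\R^{k-1})$, the single-layer potential of $W^{q-1}\epsilon$ is a compact operator in this norm. So the Fredholm alternative, (N) and the orthogonality conditions give
\[
\|\epsilon\|_*\le C\|f_1-f_2\|_2+C\|r_1+r_2+r_3\|_{q+1}.
\]
By H\"older's inequality and (\ref{r3}) with $s=q$, $\|r_2\|_{q+1}+\|r_3\|_{q+1}=o(1)\|\epsilon\|_*$. Estimating $r_1$ directly, we obtain
\be\label{eps}
\|\epsilon\|_*\le C\big(\lam g+R^{-(k+2)/2}\big),\qquad \int|r_2|W\le C\big(\lam+R^{-(k-2)/2}\big)\|\epsilon\|_* ,
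\ee
the second bound being H\"older's inequality again. Green's formula gives
\be\label{green}
\int_{\R^k_+}f_1Z_i=\int_{\R^{k-1}}(r_1+r_2+r_3)Z_i+O(\lam^2).
\ee
Finally, a Taylor expansion of $a$ in $\Gamma$ and the evenness of $W^qZ_0$ give
\be\label{r1}
\begin{aligned}
\int r_1Z_0&=-\int_{\{\tilde a=0\}}W^qZ_0+O(\lam R^{2-k}+\lam^2),\\
\int r_1Z_1&=\frac{\lam Y_0}{q+1}D_1\log a(\xi)+O(R^{-k}+\lam R^{1-k}+\lam^2).
\end{aligned}
\ee
The set $\{\tilde a=0\}$ lies in $\{|y|\ge R\}$ and contains a half space at distance $R$, so the integral over it is comparable to $R^{1-k}$. Also $D_1\log a\le-c<0$ in $\Gamma$.

\begin{lemma}\label{speed}
There is $c_0\in(0,1)$ such that, if $\delta$ is small, $\|u_t\|\ge c_0$ at almost every $\delta$-close time.
\end{lemma}
\begin{proof}
We may assume $g\le2$. Put $\kappa=\lam+R^{1-k}$. By (\ref{r1}), $\int r_1(Z_0+Z_1)\le-c\kappa$. By (\ref{eps}), $\int|r_2|W=o(\kappa)$. Take $s=2(k-1)/(k+1)$ in (\ref{r3}). Since $q<s<2-2/k$, H\"older's inequality gives $\int r_3W\le C\|\epsilon\|_*^s=o(\kappa)$. Now (\ref{green}) yields $c\kappa\le C\lam\|u_t\|+o(\kappa)$.
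\end{proof}

\begin{lemma}\label{scale}
Let $\delta$ be small. Suppose all times in $[0,T^*)$ are $\delta$-close and $\int_0^{T^*}\|u_t\|^2<\infty$. Then $(\lam,\xi)$ has a limit $(\lam_*,\xi_*)$ as $t\to T^*$. If $\xi_*\in\Gamma$, then $\lam_*>0$.
\end{lemma}
\begin{proof}
Differentiating the definition of $V$ gives
\be\label{Vt}
V_t=\frac{\dot\lam}\lam\Lambda V+\frac{\dot\xi}\lam\cdot\nabla V+\frac{f_1}{\lam^2}+O(|\dot\xi|)V .
\ee
Pairing with $\chi Z_i$ shows that $|\dot\lam|+|\dot\xi|\le Cg$. So the limit exists.

Let $\xi_*\in\Gamma$. Then $R\ge c/\lam$, where constants may now depend on $u$, and so $\|\epsilon\|_*\le C\lam g$. We have $r_3Z_0\ge0$ for $|y|\ge1$, and $r_3Z_0\ge-C\epsilon^2$ for $|y|\le1$. Hence (\ref{eps})--(\ref{r1}) give $\int f_1Z_0\ge-C\lam^2g^2$.

Put $I=\int_{\R^k_+}\epsilon Z_0$, which is $o(1)$ because $k\ge7$. The $L^2$ adjoint of $\Lambda$ satisfies $\Lambda^*Z_0=\frac{k-6}2Z_0+O((1+|y|)^{1-k})$, and $|\nabla Z_0|\le C(1+|y|)^{1-k}$. Again because $k\ge7$, we have $\int|\epsilon|(1+|y|)^{1-k}\le C\|\epsilon\|_*$. Pairing (\ref{Vt}) with $Z_0$ therefore gives
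\[
\dot I+\frac{\dot\lam}\lam\Big(\|Z_0\|_2^2-\frac{k-6}2I\Big)\ge-Cg^2 .
\]
Divide by the bracket. The first term becomes the derivative of a bounded function, and $g^2$ is integrable. So $\log\lam$ is bounded below.
\end{proof}

\subsection{Construction of the solution}

We now prove Theorem \ref{example}.

\begin{proof}
Fix $\delta$ small, and let $0<\eta\ll\delta$. Define $\alpha_-<1<\alpha_+$ by $\Psi(\alpha_\pm^{q+1}Y_0)=E_0-\frac32\eta$. For $\alpha\in[\alpha_-,\alpha_+]$, take
\[
u_0=\alpha W_{\lam_0,\xi_0},\qquad \xi_0=\sqrt{\lam_0}\,e_1 .
\]
As $\lam_0\to0$ we have $Y\to\alpha^{q+1}Y_0$, $\mathcal E\to\Psi(\alpha^{q+1}Y_0)$ and $\|u_0\|\to0$, uniformly in $\alpha$. Fix $\lam_0\le\eta$ so small that initially $\|u_0\|\le\eta$ and $E_0-2\eta<\mathcal E<E_0+\eta$, while $\mathcal E<E_0-\eta$ and $\pm(Y-Y_0)>0$ for $\alpha=\alpha_\pm$.

\emph{Step 1: shooting.} Let $J$ be the interval of times $t<T^*$ at which $\mathcal E\ge E_0-2\eta$. Then $\int_J\|u_t\|^2\le3\eta$. For $t\in J$ with $t\le4\eta/c_0^2$, this gives $\|u\|\le C\eta$. At almost all such times $\|u_t\|\ge c_0$. Otherwise (\ref{ident}) would make the time $\delta$-close, contrary to Lemma \ref{speed}. Hence $|J|\le3\eta/c_0^2$, and $\|u\|\le C\eta$ on all of $J$.

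By (\ref{well}), $Y\ne Y_0$ on the subinterval of $J$ where $\mathcal E<E_0-\eta$. Let $A_\pm$ be the set of $\alpha$ for which, at some time, $E_0-2\eta<\mathcal E<E_0-\eta$ and $\pm(Y-Y_0)>0$. These sets are disjoint, contain $\alpha_\pm$, and are relatively open by continuous dependence. Choose $\alpha$ in neither. The corresponding solution has $J=[0,T^*)$.

\emph{Step 2: all times are $\delta$-close if $\eta$ is small.} Otherwise, along a sequence $\eta\to0$, there is a first time $t_*$ at which $|Y-Y_0|=\delta$. Let $(\lam,\xi)$ be the parameters at $t_*$, so that $\lam\to0$. Set
\[
\hat v(y,s)=\lam^{(k-2)/2}v(\xi+\lam y,t_*+\lam^2s),\qquad -t_*/\lam^2\le s\le0 .
\]
These functions are bounded in $\dot H^1$, and $\iint\hat v_s^2\le C\eta$. Along a subsequence, $\hat v(\cdot,0)\rightharpoonup V_\infty\ne0$ and $a(\xi+\lam y)\to a_\infty\in[0,1]$ almost everywhere.

The limit $V_\infty$ is harmonic with $-D_kV_\infty=a_\infty V_\infty^q$. If $t_*/\lam^2\ge c$, this follows by passing to the limit in the equation. If $t_*/\lam^2\to0$, then $V_\infty$ is also the weak limit of the rescaled initial data, which solve the stationary problem with an error tending to zero in $\dot H^{-1}$. By (T),
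\[
Y_1:=\int a_\infty V_\infty^{q+1}=\int|\nabla V_\infty|^2\ge Y_0 .
\]
By the Brezis--Lieb lemma, $\lim Y(t_*)=Y_1+Y_2$, where $Y_2\ge0$ is the contribution of $\hat v(\cdot,0)-V_\infty$. Hence $Y_1+Y_2=Y_0+\delta$ and $Y_2\le\delta$. Apply (T) to $\hat v(\cdot,0)-V_\infty$, and use (\ref{well}) and the concavity of $\Psi$. We obtain the contradiction
\[
E_0\ge\lim\mathcal E(t_*)\ge\frac{E_0}{Y_0}Y_1+\Psi(Y_2)\ge\frac{E_0}{Y_0}(Y_0+\delta).
\]

\emph{Step 3: the blow-up set.} Let $(\lam_*,\xi_*)$ be given by Lemma \ref{scale}, and take $z\in\ol\Gamma$. Suppose $\lam_*>0$ or $z\ne\xi_*$. By (\ref{decomp}), $\int_{\Gamma\cap B_r(z)}v^{q+1}=o(1)$ for some $r>0$ and all $t$ near $T^*$. Since $d=n-k$, integration over $S^{n-k}$ turns this into the hypothesis of Lemma \ref{epsreg}(b), provided $\delta$ was chosen small. So no blow-up point lies over $z$.

As $B(u)\ne\emptyset$, we conclude that $\lam_*=0$ and that $B(u)$ is the sphere over $\xi_*$. By Lemma \ref{scale}, $\xi_*\in\p\Gamma$. Thus this sphere lies in $\wt\Gamma$.
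\end{proof}

\appendix
\section*{Appendices}

\section{Monotonicity Formula and Regularity}\label{appA}

Here $q>1$ is arbitrary and $T=T^*$. Before time $T$, the solution is the $L^2$ gradient flow of a semiconvex functional, obtained by truncating $F$. So $u\in C([0,T);H^1)$ and $u_t\in L^2_{loc}((0,T);H^1)$.

We begin with a crude bound, by the concavity method \cite{LP}:
\be\label{crude}
\int_{T/2}^t\Big(\|u\|_{H^1(\O)}^2+\int_{\Gamma_1}u^{q+1}\Big)^2d\tau\le C(T-t)^{-C}.
\ee
Let $J=\int u^2$ and $G=\int_{\Gamma_1}F(u)-\frac12\int|\nabla u|^2$. Then $G'=\|u_t\|_2^2\ge J'^2/4J$ and $J'\ge2(q+1)G$. If $G\le0$ throughout, $J$ and $G$ are bounded. Otherwise $G'/G\ge\frac{q+1}2J'/J$ for late times, so $J'\ge cJ^{(q+1)/2}$. This gives $J\le C(T-t)^{-2/(q-1)}$, and then $G(t)\le CJ(\frac{t+T}2)/(T-t)$. Testing the equation with $u$ bounds the bracket in (\ref{crude}) by $C(1+J+\sqrt{JG'})$, and (\ref{crude}) follows.

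Fix a point of $\ol\Gamma_1$ and a chart from (H). After a linear change and a dilation, the point is the origin and the problem reads
\[
bu_t=\dv(A\nabla u)\ \text{ in }B_4\cap\R^n_+,\qquad -e_n\cdot A\nabla u=a\one_{\Sigma_0}u^q\ \text{ on }B_4\cap\R^{n-1}.
\]
Here $\Sigma_0$ is convex. The coefficients $A,b,a$ are $C^1$ and positive, and equal $I,1,1$ at the origin. For $\phi\in C^1_c(B_4)$, and for vector fields $X\in C^1_c(B_4)$ tangent to $\R^{n-1}$, we have
\begin{gather}
\int\big[bu_tu\phi+A\nabla u\cdot\nabla(u\phi)\big]=\int_{\Sigma_0}au^{q+1}\phi,\label{id1}\\
\frac d{dt}\Big[\frac12\int\phi\,A\nabla u\cdot\nabla u-\int_{\Sigma_0}aF(u)\phi\Big]=-\int\big[bu_t^2\phi+u_tA\nabla u\cdot\nabla\phi\big],\label{id2}\\
\int\Big[bu_tX\cdot\nabla u+(A\nabla u\cdot\nabla X_j)D_ju-\frac12D_j(X_jA)\nabla u\cdot\nabla u\Big]+\int_{\Sigma_0}F(u)\dv_{\R^{n-1}}(aX)=\int_{\p\Sigma_0}aF(u)X\cdot\nu .\label{id3}
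\end{gather}
These come from the multipliers $u\phi$, $u_t\phi$ and $X\cdot\nabla u$. To justify the last one, fix $t$ and approximate the flux in $L^2(\p\O)$ by $C^1$ functions. The corresponding Neumann solutions of $\Delta v-v=u_t-u$ lie in $H^2$. They converge to $u$ in $H^1(\O)$ and, by the Rellich identity, in $H^1(\p\O)$. Pass to the limit, and then integrate by parts on $\Sigma_0$.

For $z\in\ol\Sigma_0\cap B_1$ and $t_0\in[3T/4,T]$, put
\[
w(y,s)=e^{-\beta s}u(z+e^{-s/2}y,t_0-e^{-s}),\qquad \rho(y)=\exp\big(-\tfrac14b(z)A(z)^{-1}y\cdot y\big).
\]
Let $\eta\in C^\infty_c(B_3)$ equal $1$ on $B_2$. Evaluating $\eta,A,b,a$ at $z+e^{-s/2}y$, and writing $\Sigma(s)=e^{s/2}(\Sigma_0-z)$, define
\begin{align*}
E(s)&=\frac12\int(A\nabla w\cdot\nabla w+\beta bw^2)\eta^2\rho-\int_{\Sigma(s)}aF(w)\eta^2\rho,\\
N(s)&=\int(|\nabla w|^2+w^2)\eta^2\rho+\int_{\Sigma(s)}w^{q+1}\eta^2\rho,\qquad K(s)=\int\big|\p_s(\sqrt b\,\eta w)\big|^2\rho .
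\end{align*}

\begin{lemma}\label{mono}
There are $s_0,c,C$, independent of $(z,t_0)$, and a function $\wt E$ such that for $s\ge s_0$,
\[
|\wt E-E|\le Ce^{-s/4},\qquad 0\le\wt E\le C,\qquad \wt E'\le-cK,\qquad \int_s^{s+1}N\le C\wt E(s).
\]
\end{lemma}
\begin{proof}
The equation for $w$ is
\[
b(w_s+\beta w)\rho=\dv(\rho A\nabla w)+O(e^{-s/2}|y|^2|\nabla w|)\rho,
\]
and the $s$-derivatives of the coefficients are $O(e^{-s/2}|y|)$. Multiply it by $w_s\eta^2\rho$ and by $w\eta^2\rho$. These operations are combinations of (\ref{id1})--(\ref{id3}). The term on $\p\Sigma_0$ decreases $E$, because $(x-z)\cdot\nu\ge0$ by convexity.

Fix $\theta\in(2,q+1)$ and $\delta>0$ with $\theta'=(1-2\delta)\theta>2$. Let $h^2=\int bw^2\eta^2\rho$, so that $|h'|\le\sqrt K$ and $h^2\le CN$. For large $s$ we obtain
\be\label{ode}
E'\le-(1-\delta)K+Ce^{-s/4}N+\mathcal R,\qquad hh'\ge-\theta E+cN-\mathcal R .
\ee
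Here $\mathcal R\ge0$ collects the errors from $\{|y|\ge e^{s/8}\}$, including all derivatives of $\eta$. It is at most $C\exp(-ce^{s/4})$ times the bracket in (\ref{crude}). Hence $\int_s^\infty(\mathcal R+\mathcal R^2)\le Ce^{-s}$.

The second inequality in (\ref{ode}) gives $N\le C(\max(E,0)+K+\mathcal R)$. Insert this in the first. Gronwall's lemma gives $E\le C$. For large $C_1$, the function
\[
\wt E(s)=E(s)+C_1\int_s^\infty(e^{-\tau/4}+\mathcal R)\,d\tau
\]
then satisfies $\wt E'\le-(1-2\delta)K$ and $hh'\ge c_1h^2-\theta\wt E-\mathcal R$.

We claim that $c_1h^2(s_1)\le\theta\wt E(s_1)+2c_1\int_{s_1}^\infty\mathcal R$ for every $s_1\ge s_0$. If not, the last inequality makes $h$ grow exponentially, and so $H(s)=\int_{s_1}^sK\to\infty$. For large $s$ we then have $h\ge1$ and $hh'\ge\theta'H-\mathcal R$. Hence $K\ge|h'|^2\ge\theta'Hh'/h-\sqrt K\,\mathcal R$, so that
\[
(\log H-\theta'\log h)'\ge-H'/H^2-\mathcal R^2 .
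\]
The right side is integrable, so $H\ge ch^{\theta'}$. It follows that $(h^{2-\theta'})'\le-c+C\mathcal R$, which is impossible for all large $s$. This proves the claim.

Since $\wt E$ is nonincreasing, the claim implies $\wt E\ge0$. Integrating the second inequality in (\ref{ode}) gives $\int_s^{s+1}N\le C(\wt E(s)+e^{-s})$. Adding $e^{-s}$ to $\wt E$ completes the proof.
\end{proof}

Using finitely many charts, we deduce that
\[
\mathcal M(z,t,r):=r^{-d-2}\int_{t-r^2}^{t-r^2/2}\int_{\Gamma_1\cap B_r(z)}u^{q+1}\le C\qquad(z\in\ol\Gamma_1,\ 3T/4\le t\le T,\ r\le r_0).
\]

\begin{lemma}\label{epsreg}
(a) $u(x,t)\le C\dist(x,\Gamma_1)^{-2\beta}$.

(b) There is $\v_0>0$, independent of $u$, with the following property. Let $R\le r_0$ and $Q_R=Q_R(x_0,t_0)\subset\R^n\times(3T/4,T)$. If $\mathcal M(z,t,r)\le\v_0$ for all $(z,t)\in Q_R$ with $z\in\Gamma_1$ and all $r\le R$, then $u\le CR^{-2\beta}$ in $Q_{R/2}$.
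\end{lemma}
\begin{proof}
Start (\ref{duhamel}) at time $t-r_0^2$, and use $\mathcal K(x,y,\tau)\le C\Phi(x-y,2\tau)$ for $\tau\le1$ \cite[Section 2]{YZ19}. The first term is bounded. Split the second into the time intervals $[t-r_i^2,t-r_i^2/2]$, where $r_i^2=2^{-i}r_0^2$. On each, cover $\Gamma_1$ with bounded overlap by balls $B_{r_i}(z)$, $z\in\Gamma_1$. By H\"older's inequality, one such cell contributes at most
\[
Cr_i^{-2\beta}\mathcal M(z,t,r_i)^{q/(q+1)}e^{-c|x-z|^2/r_i^2}.
\]
So for any $\ell>0$, the cells with $\max(r_i,|x-z|)\ge\ell/4$ contribute at most $C\ell^{-2\beta}$. Taking $\ell=\dist(x,\Gamma_1)$ proves (a).

For (b), let $\ell=R-\max(|x-x_0|,\sqrt{t_0-t})$. Let $M<\infty$ be the supremum of $\ell^{2\beta}u$ over $Q_R\cap\{t\le t'\}$, where $t'<t_0$. For the remaining cells, use $\mathcal M\le\v_0$ if $r_i\ge\theta\ell$, and $u\le CM\ell^{-2\beta}$ if $r_i<\theta\ell$. For every $\theta>0$ this gives
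\[
M\le C+C_0\v_0^{q/(q+1)}\theta^{-2\beta}+C_0\theta M^q,
\]
with $C_0$ independent of $u$. Choose $\theta=M^{1-q}/4C_0$, so that $\theta^{-2\beta}=(4C_0)^{2\beta}M$. If $\v_0$ is small, we get $M\le2C$.
\end{proof}

Finally, in a chart, for $|x|\le1/2$, $t$ near $T$ and small $r$,
\be\label{morrey}
\int_{t-r^2}^{t-r^2/2}\Big[\int_{B_r(x)\cap\R^n_+}\big(|\nabla u|^2+r^{-2}u^2+r^2u_t^2\big)+\int_{B_r(x)\cap\Sigma_0}u^{q+1}\Big]\le Cr^{d+2}.
\ee
If $\dist(x,\Sigma_0)\le4r$, this follows from Lemma \ref{mono}. Otherwise it follows from Lemma \ref{epsreg}(a), (\ref{id1}) and (\ref{id2}).

\section{Compactness and Dimension Reduction}\label{appB}

\subsection{Limit flows}

Work in the chart at a point of $B(u)\cap\wt\Gamma$. Given $z_j\in\ol\Sigma_0$ and $t_j\le T$ with $(z_j,t_j)\to(0,T)$, and given $r_j\to0$, set
\[
u_j(x,t)=r_j^{2\beta}u(z_j+r_jx,t_j+r_j^2t)\quad(t<0),\qquad \Sigma_j=(\Sigma_0-z_j)/r_j .
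\]
The rescaled coefficients tend to $I,1,1$ in $C^1_{loc}$. Along a subsequence, $\Sigma_j$ converges to a nonempty open convex set $\Sigma$. By (\ref{morrey}), we may also assume that on $\ol{\R^n_+}\times(-\infty,0)$,
\[
u_j\rightharpoonup U\ \text{ in }H^1_{loc},\qquad |\nabla u_j|^2\rightharpoonup\mu_1,\qquad \one_{\Sigma_j}u_j^{q+1}\rightharpoonup\mu_2,\qquad (\p_tu_j)^2\rightharpoonup\mu_3,
\]
the last three as measures. We call $(\Sigma,U,\mu_1,\mu_2,\mu_3)$ a \emph{limit flow}. Limit flows inherit (\ref{morrey}) at all scales. By a diagonal argument, their class is compact, and it is invariant under rescaling about points of $\ol\Sigma\times(-\infty,0]$. We record four properties.

\emph{(i) Representation.} The traces of $u_j$ converge in $L^2_{loc}$, so $\one_{\Sigma_j}u_j^q\to\one_\Sigma U^q$ in $L^1_{loc}$. Thus $U$ solves the heat equation weakly with flux $\one_\Sigma U^q$. Apply Duhamel's formula from an initial time averaged over $[-L,-L/2]$. By (\ref{morrey}), the initial term is $O(L^{-\beta})$. Letting $L\to\infty$ gives (\ref{pot}), which we use to define $U$ at every point.

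\emph{(ii) Defect measure.} Compare the limit of (\ref{id1}) with the equation for $U$ tested by $\min(U,L)\phi$, and let $L\to\infty$. This gives
\[
\gamma:=\mu_1-|\nabla U|^2=\mu_2-\one_\Sigma U^{q+1}\ge0 .
\]
For the cylinders $P_r=B_r(x)\times(t-r^2,t+r^2)$ with $t\le-4r^2$, we have $\gamma(P_r)\le Cr^{d+2}$.

\emph{(iii) Energy.} Let $X=(z,t_0)\in\ol\Sigma\times(-\infty,0]$. For any centers in $\ol\Sigma_j\times(-\infty,0]$ tending to $X$, the energies of Lemma \ref{mono}, written for $u_j$, converge weakly in $s$ to a function $E_X(s)$. It is nonincreasing, with values in $[0,C]$. With $\tau=t_0-t$, for $\zeta\in C_c(\R)$,
\[
\int\zeta E_X\,ds=\iint\zeta(-\log\tau)\,\tau^{-1-d/2}e^{-|x-z|^2/4\tau}\Big[\frac{d\mu_1}2-\frac{d\mu_2}{q+1}+\frac{\beta U^2}{2\tau}\,dx\,dt\Big].
\]
The Gaussian tails are uniformly small, by (\ref{morrey}) and (\ref{crude}). So this expression is also continuous under convergence of limit flows. Put $\Theta(X)=\lim_{s\to\infty}E_X(s)$.

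A \emph{tangent flow} at $X$ is a limit of rescalings about $X$ with factors tending to zero. Its patch is the tangent cone of $\Sigma$ at $z$, and its energy centered at $(0,0)$ is the constant $\Theta(X)$. Since $\wt E'\le-cK$, its function $U$ is self-similar.

\emph{(iv) Regularity.} Fix a small $\v_1>0$ and let $Z=\{\Theta\ge\v_1\}$. Suppose $\Theta(X)<\v_1$. Then, at one fixed scale, the energy of $u_j$ is below $2\v_1$ for all centers near $X$ and all large $j$. By Lemma \ref{mono}, $\mathcal M\le C\v_1\le\v_0$ at all smaller scales. By Lemma \ref{epsreg}, the $u_j$ are uniformly bounded near $X$. They are then uniformly H\"older continuous there and converge uniformly. The same holds away from $\ol\Sigma$. In particular, $\gamma$ is supported in $Z$.

\begin{lemma}\label{nodefect}
Under the hypotheses of Theorem \ref{main}, every limit flow has $\gamma=0$, and $U$ is bounded near almost every point of $\Sigma\times(-\infty,0)$.
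\end{lemma}
\begin{proof}
In the type I case, $u_j\le C(-t)^{-\beta}$ and the assertion is immediate. So let $q$ not be exceptional.

First suppose $U=0$ and $\gamma\ne0$. Fix a compact set of positive $\gamma$-measure in the support of $\gamma$. Since $\gamma(P_r)\le Cr^{d+2}$, there are at least $cr^{-d-2}$ disjoint cylinders $P_r$ centered in it. One of them satisfies $\mu_3(P_r)\le Cr^{d+2}$. Rescale about its center by the factor $r^{1+1/n}$. The rescaled cylinders exhaust the space as $r\to0$, and their rescaled $\mu_3$-measure is at most $Cr^{2-d/n}\to0$. We obtain a limit flow with $U=0$, $\mu_3=0$ and $\Theta(0,0)\ge\v_1$.

By (\ref{id2}), its defect measure has the form $\gamma_0\otimes dt$, and $\gamma_0\ne0$. For $z$ in the support of $\gamma_0$ and $r=e^{-s/2}$,
\[
E_{(z,-1)}(s)=\frac{q-1}{2(q+1)}\,r^{-d}\int e^{-|x-z|^2/4r^2}\,d\gamma_0
\]
has a limit in $[\v_1,C]$ as $r\to0$. This forces $d\ge0$. By Karamata's Tauberian theorem \cite[XIII.5]{Fe}, $r^{-d}\gamma_0(B_r(z))$ also has a positive finite limit. Marstrand's theorem \cite[Theorem 14.10]{Ma} says that this can happen on a set of positive measure only if $d$ is an integer. So $q$ is exceptional, a contradiction. Thus $U=0$ implies $\gamma=0$.

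Now take any limit flow and $X\in Z\cap\{t<0\}$. We claim that
\[
\limsup_{r\to0}r^{-d-2}\iint_{P_r(X)}\one_\Sigma U^{q+1}\,dS\,dt>0 .
\]
Otherwise a tangent flow at $X$ has $U=0$ by (i), hence $\gamma=0$, hence zero energy. This contradicts $\Theta(X)\ge\v_1$.

Since $d+2<n+1$, the density theorem for locally integrable functions on $\R^{n-1}\times\R$ now shows that $Z\cap\{t<0\}$ has zero parabolic $(d+2)$-dimensional Hausdorff measure. It is empty if $d+2\le0$. In particular it is a null set in $\R^{n-1}\times\R$. The bound $\gamma(P_r)\le Cr^{d+2}$ gives $\gamma(Z)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{reduction}}

Let $\mathcal S$ be the class of limit flows in which $\Sigma\ne\R^{n-1}$ is a cone and $U$ is self-similar and nonzero. By (iii) and Lemma \ref{nodefect}, any tangent flow at a point of $Z$ lying over $\p\Sigma$ belongs to $\mathcal S$. If we take $z_j=0$ and $t_j=T$, then $(0,0)$ is such a point, by (iv). Hence $\mathcal S\ne\emptyset$.

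For a member of $\mathcal S$, let $\mathcal V\subset\p\Sigma$ be the linear space of directions along which both $\Sigma$ and $U$ are invariant. If $\mathcal S$ has members independent of $t$, put $\sigma=0$ and choose one of them with $\dim\mathcal V$ maximal. Otherwise put $\sigma=1$ and maximize $\dim\mathcal V$ over all of $\mathcal S$.

Let $(z,t_0)\in Z$ with $z\in\p\Sigma$. By self-similarity, the rescaling $U^r$ of $U$ about this point satisfies
\[
2(t_0+r^2t)\,\p_tU^r+r(z+rx)\cdot\nabla U^r+2\beta r^2U^r=0 .
\]
If $t_0<0$, a tangent flow is therefore independent of $t$, which is excluded when $\sigma=1$. If $t_0=0$, a tangent flow is invariant along $\mathcal V+\R z$, and it is independent of $t$ if $U$ is. Maximality then forces $z\in\mathcal V$. When $\sigma=0$, the set $Z$ is independent of $t$, so $z\in\mathcal V$ for every $t_0$.

Discard the variables along $\mathcal V$. This gives (c); the case $\sigma=0$, $n=2$ is impossible, because the time integral in (\ref{pot}) would diverge. Property (a) follows from (i) and (\ref{morrey}). Property (b) follows from Lemma \ref{nodefect}, self-similarity, and testing the equation for $w$ with $\min(w,L)\rho$ as $L\to\infty$.

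For (d), let $e_1\in\Sigma$. In any bounded region and for large $j$, the convex set $\Sigma_j$ is an epigraph in the direction $e_1$, and its boundary converges to $\p\Sigma$. Apply (\ref{id3}) to $u_j$ with $X=\phi e_1$, where $\phi(x,t)\ge0$, and integrate in $t$. The left side converges, because $\gamma=0$ and $\p_tu_j$ converges weakly in $L^2_{loc}$. The right side is $-\iint_{\p\Sigma_j}aF(u_j)\phi\,dx''dt$, and $u_j\to U$ uniformly near almost every point of $\p\Sigma\times(-\infty,0)$. By Fatou's lemma,
\[
\iint\Big[U_tD_1U\,\phi+D_1U\,\nabla U\cdot\nabla\phi-\frac{|\nabla U|^2}2D_1\phi\Big]+\iint_\Sigma F(U)D_1\phi+\iint_{\p\Sigma}F(U)\phi\,dx''dt\le0 .
\]
This inequality is preserved when the variables along $\mathcal V$ are discarded. Let $\phi$ concentrate at $t=-1$, where $U_t=\sigma(\frac y2\cdot\nabla w+\beta w)$. We obtain (\ref{pohw}). \qed

\end{document}
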